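\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Ultrahyperbolic Schr\"odinger equations]
{Quasilinear ultrahyperbolic Schr\"odinger equations: large data and the sharp Sobolev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
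Marzuola, Metcalfe, and Tataru proved that cubic quasilinear
Schr\"odinger equations in divergence form are locally well-posed for
small data in $H^s$, $s>\frac{d+3}2$. For scalar ultrahyperbolic
equations the same range is known for large nontrapping data. Ifrim,
Pineau, and Tataru lowered the exponent by a full derivative for small
data, and conjectured that this can be done for all nontrapping data.
We disprove the conjecture in every dimension $d\ge3$ and every
indefinite signature, and show that $\frac{d+3}2$ is sharp: below it
there are compactly supported nontrapping data which have no solution.
For systems we identify a spectral obstruction along null lines. It is
present for flat metrics in all dimensions $d\ge2$, and it can prevent
existence even for $C_c^\infty$ data.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the large data Cauchy problem for
\begin{equation}\label{quasi}
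\left\{\begin{array}{l}
i\p_tu+g^{jk}(u,\nabla u)\p_j\p_ku=F(u,\nabla u),\quad
u:\R\times\R^d\to\CC^m,\\[1ex]
u(0,x)=u_0(x),
\end{array}\right.
\end{equation}
and for its divergence form counterpart
\begin{equation}\label{quasi1}
\left\{\begin{array}{l}
i\p_tu+\p_jg^{jk}(u)\p_ku=F(u,\nabla u),\quad
u:\R\times\R^d\to\CC^m,\\[1ex]
u(0,x)=u_0(x).
\end{array}\right.
\end{equation}
The matrix $g$ is real, symmetric, and invertible. Both $g$ and $F$
are smooth in the real sense, and the interactions are cubic:
\[
g(y,z)=g_0+O(|y|^2+|z|^2),\qquad F(y,z)=O(|y|^3+|z|^3)
\quad\text{near }(0,0).
\]
The problem is called ultrahyperbolic when $g_0$ is indefinite. A
datum is nontrapping if every nontrivial bicharacteristic of the
initial metric tends to spatial infinity in both directions.

The theory for regular and localized data is due to Kenig, Ponce, and
Vega \cite{KPV98,KPV04} and to Kenig, Ponce, Rolvung, and Vega
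\cite{KPRV}. Marzuola, Metcalfe, and Tataru \cite{MMT2} showed that
cubic problems require no localization. They proved small data
well-posedness in $H^s$, for systems and in any signature, when
\begin{equation}\label{range}
s>\frac{d+5}2\ \text{ for \eqref{quasi}},\qquad
s>\frac{d+3}2\ \text{ for \eqref{quasi1}}.
\end{equation}
This range was extended to large nontrapping data in \cite{MMT3} for
positive definite metrics, and by Pineau and Taylor \cite{PT} in the
ultrahyperbolic case. We quote the ultrahyperbolic large data results
only for $m=1$; the reason is Theorem~\ref{thm:systems} below.

For small data, both exponents in \eqref{range} have since been
lowered by one. This was done by Ifrim and Tataru \cite{IT} for
positive definite metrics and by Ifrim, Pineau, and Tataru \cite{IPT}
for indefinite ones. There $m=1$, and in \eqref{quasi1} the function
$F$ is at most quadratic in $\nabla u$. It is conjectured in
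\cite[Conjecture 5]{IPT} that the improved result holds for all
nontrapping data.

Our main theorem shows that this is false when $d\ge 3$. In fact the
exponents in \eqref{range} cannot be lowered at all.

\begin{thm}\label{thm:main}
Let $d\ge3$, $m=1$, and let $g_0$ be invertible and indefinite.

a) There is a cubic equation \eqref{quasi} with the following
property. For each $\frac d2+1<s<\frac{d+5}2$ there is a compactly
supported nontrapping datum $u_0\in H^s$ for which no solution
$u\in L^\infty([0,T];H^s)$ exists, for any $T>0$.

b) The same holds for an equation \eqref{quasi1}, with $F$ linear in
$\nabla u$, for each $\frac d2<s<\frac{d+3}2$.
\end{thm}

By weak compactness it follows that the solutions with data in any
sequence converging to $u_0$ in $H^s$ cannot exist and remain bounded
on a common time interval. Thus solutions also cannot be obtained as
limits of regular ones, as they are in \cite{IT,IPT}.

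The initial metric in the theorem equals $g_0$ outside a compact set
and is $C^{1,\alpha}$ for every $\alpha<1$. Its bicharacteristics are
classical solutions of Hamilton's equations, but they are not unique.
As in the work of Burq, Dehman, and Le Rousseau \cite{BDL} on $C^1$
metrics, the geometric condition is imposed on all of them. It also
holds uniformly for the regularized data; see Lemma~\ref{l:nontrap}.

The obstruction comes from null covectors $\xi$. A wave of frequency
$\lambda\xi$ is then resonant with the conjugate of a wave of
frequency $-\lambda\xi$, which travels on the same ray in the opposite
direction. Terms containing $\nabla\bar u$ therefore act as partial
mirrors. To see what they can do, let $g\equiv g_0$, and fix a point
$x_0$ and $\xi\ne0$ with $g_0\xi\cdot\xi=0$. Let $b(r)$ and
$\tilde b(r)$ be the $m\times m$ matrices $\xi_j\,\p F/\p z_j$ and
$\xi_j\,\p F/\p\bar z_j$, evaluated at
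$(u_0,\nabla u_0)(x_0+2rg_0\xi)$. On the time scale $\lambda^{-1}$,
the two amplitudes are governed by
\[
\K=\begin{pmatrix}-\p_r+b&\tilde b\\[.5ex]
-\overline{\tilde b}&\p_r-\bar b\end{pmatrix}
\quad\text{on }L^2(\R;\CC^{2m}).
\]
We call $u_0$ \emph{unstable} if, for some $x_0$ and $\xi$, the
operator $\K$ has an eigenvalue with positive real part. In the next
statement we use linear coordinates in which
\begin{equation}\label{L}
L:=g_0^{jk}\p_j\p_k=\p_1\p_2+\frac12\sum_{j=3}^d\epsilon_j\p_j^2,
\qquad\epsilon_j=\pm1.
\end{equation}

\begin{thm}\label{thm:systems}
Let $d\ge2$, and let $g\equiv g_0$ be indefinite.

a) Let $s>\frac d2+1$. For any cubic $F$ the unstable data form an
open subset of $H^s$. Outside a meagre set, these data have no solution
in $L^\infty([0,T];H^s)$ for any $T>0$.

b) There are unstable $C_c^\infty$ data for which the system
\begin{equation}\label{three}
\left\{\begin{array}{l}
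(i\p_t+L)u_1=0,\\
(i\p_t+L)u_2=|u_1|^2\p_2\bar u_3,\\
(i\p_t+L)u_3=-|u_1|^2\p_2\bar u_2
\end{array}\right.
\end{equation}
has no solution in $L^\infty([0,T];L^2)$ for any $T>0$.
\end{thm}

Flat metrics are nontrapping. Hence the large data theory cannot hold
for general ultrahyperbolic systems, at any regularity, without a
further hypothesis.

When $m=1$, an eigenfunction $(a,c)$ with eigenvalue $\gamma$ satisfies
\[
(|a|^2-|c|^2)'=2\Re b\,(|a|^2-|c|^2)-2\Re\gamma\,(|a|^2+|c|^2),
\]
and an integrating factor excludes $\Re\gamma>0$ if $b\in L^1$. What a
wave gains in one direction, it loses on the way back. The idea behind
Theorem~\ref{thm:main} is that below the range \eqref{range} a null ray
can split into two branches which merge again. A wave can then be
amplified on one branch and return on the other. Between two mirrors
this produces growth at a rate comparable to $\lambda$, although every
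ray escapes.

Several ingredients are classical. Geodesics of $C^1$ metrics may
branch \cite{HW}, and a wave splits at the top of a parabolic barrier
\cite{Kem}. The oscillation used for \eqref{three}, with its threshold
$\pi/2$, is known in phase conjugate optics \cite{YP}. Testing a
hypothetical solution against an approximate one is in the tradition
of Mizohata \cite{Miz}; see Jeong and Oh \cite{JO} for quasilinear
problems. We make no claim about the endpoints in \eqref{range}, about
scalar equations with $d=2$, or about positive definite metrics.

The paper is arranged as follows. Section~\ref{sec:not} fixes notation
and describes a class of nontrapping metrics. Section~\ref{sec:nl}
contains the nonlinear estimates. In Section~\ref{sec:lin} we construct
growing waves for the linear scalar problem.
Theorems~\ref{thm:main} and \ref{thm:systems} are proved in
Sections~\ref{sec:proof} and \ref{sec:sys}.

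\section{Notations and nontrapping metrics}\label{sec:not}

We work in the coordinates \eqref{L}. They can be chosen so that any
given nonzero null covector is $dx_2$. Passing to $\bar u$ and
reflecting $x_1$ reverses all the $\epsilon_j$, so for
Theorem~\ref{thm:main} we may assume that $\epsilon_3=1$. We write
\[
x_\perp=(x_2,\dots,x_d),\quad x'=(x_4,\dots,x_d),\quad
D_j=-i\p_j,\quad \la f,g\ra=\int f\cdot\bar g\,dx.
\]
In any dimension, $\chi$ denotes a smooth radial function with
$0\le\chi\le1$, equal to one on the unit ball and supported in the open
ball of radius two. If $d=3$, the variable $x'$ is omitted.

The parameter $\lambda$ tends to infinity along a sequence. We write
$\lambda^{o(1)}$ for a quantity which is $O(\lambda^\kappa)$ for every
$\kappa>0$, and $O(\lambda^{-\infty})$ for one which is
$O(\lambda^{-k})$ for every $k$. Solutions are understood in the sense
of distributions. Those in Theorems~\ref{thm:main} and
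\ref{thm:systems}(a) are continuous in time with values in $H^\sigma$
for $\sigma<s$, by the equation and interpolation.

Our metrics will be plane-fronted waves, for which nontrapping is
automatic.

\begin{lemma}\label{l:nontrap}
Let $V\in C_c^1(\R^d;\R)$. Every nontrivial bicharacteristic of
$L+V\p_2^2$ is global and tends to spatial infinity in both directions.
Its length inside a ball is bounded in terms of the radius,
$\|V\|_{C^1}$, and the diameter of the support of $V$.
\end{lemma}

\begin{proof}
Hamilton's equations are
\[
\dot x_1=\xi_2,\quad \dot x_2=\xi_1+2V\xi_2,\quad
\dot x_j=\epsilon_j\xi_j\ \ (j\ge3),\quad \dot\xi=-\xi_2^2\nabla V.
\]
If $\xi_2$ vanishes once, it vanishes identically by Gronwall's
inequality. Then $x$ moves along a line with constant nonzero velocity.
Otherwise $x_1$ is strictly monotone and $d\xi/dx_1=-\xi_2\nabla V$.
Since $V$ is supported in a slab of bounded width, we have
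$|\xi_2|\approx|\xi_2(0)|$ and $|\xi-\xi(0)|\lesssim|\xi_2(0)|$ for all
times. So the curve is global and $|x_1|\to\infty$ at both ends.

If $|\xi_2(0)|\ll|\xi(0)|$, then $\dot x$ stays within a small relative
error of $2g_0\xi(0)$. If not, then $|\dot x|\lesssim|\dot x_1|$. In
either case a linear function of $x$ increases at a rate comparable to
$|\dot x|$, which gives the length bound.
\end{proof}

\section{Nonlinear estimates}\label{sec:nl}

Here we show that a solution which is merely bounded in $H^s$ can be
compared with a smooth approximate solution on the interval
\[
I=[0,\lambda^{-1}\log\lambda].
\]
We consider \eqref{quasi1} with $d\ge2$. We assume either that
$s>\frac d2+1$, or that $s>\frac d2$ and $F$ is linear in $\nabla u$.

Let $f=f_\lambda$ be smooth functions with
\begin{equation}\label{tame}
\|f\|_{H^s}\lesssim1,\qquad \|f\|_{H^\sigma}\le\lambda^{o(1)}
\quad\text{for each }\sigma.
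\end{equation}
Fix an integer $J\ge s+1$. Let $U=f+tf_1+\dots+t^Jf_J$ be the Taylor
polynomial of the formal solution with datum $f$. The $f_j$ are
obtained from $f$ by repeated use of the equation. By the chain rule
and Sobolev embedding, $\|f_j\|_{H^\sigma}\le\lambda^{o(1)}$ for all
$\sigma$. Hence on $I$, for all $\sigma$,
\begin{equation}\label{taylor}
\|U-f\|_{H^\sigma}\le\lambda^{-1+o(1)},\qquad
\|U-f-tf_1\|_{H^\sigma}\le\lambda^{-2+o(1)}.
\end{equation}
Moreover, $U$ solves the equation with an error whose $L^2$ norm is at
most $\lambda^{-J+o(1)}\lesssim\lambda^{-s}$.

\begin{prop}\label{p:compare}
Let $u=u_\lambda$ solve \eqref{quasi1} on $I$, with
\[
\|u\|_{L^\infty H^s}\lesssim1,\qquad
\|u(0)-f\|_{L^2}\lesssim\lambda^{-s}.
\]
Then $v=u-U$ satisfies
\begin{equation}\label{vbd}
\|v\|_{L^\infty H^s}\lesssim1,\qquad
\|v\|_{L^\infty H^\sigma}\le\lambda^{\sigma-s+o(1)},\quad 0\le\sigma\le s.
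\end{equation}
\end{prop}

\begin{proof}
The first bound follows from \eqref{tame} and \eqref{taylor}. Up to an
$O(\lambda^{-s})$ error in $L^2$,
\begin{multline*}
(i\p_t+\p_jg^{jk}(u)\p_k)v=-\p_j\big((g^{jk}(u)-g^{jk}(U))\p_kU\big)\\
+F(u,\nabla u)-F(U,\nabla U).
\end{multline*}
Under either of our assumptions, the difference on the last line is
bounded by $\lambda^{o(1)}(|v|+|\nabla v|)$. As $v\in L^\infty H^1$ and
$\p_tv\in L^\infty H^{-1}$, we may pair with $v$ and integrate by parts
to obtain
\[
\frac d{dt}\|v\|_{L^2}^2\le\lambda^{o(1)}\|v\|_{L^2}\|v\|_{H^1}
+C\lambda^{-s}\|v\|_{L^2}.
\]
The $H^s$ bound gives $\|v\|_{H^1}\lesssim\|v\|_{L^2}^{1-1/s}$. Thus the
bounded function $e=\|v\|_{L^2}^2+\lambda^{-2s}$ satisfies
$e'\le\lambda^{o(1)}e^{1-\frac1{2s}}$. Integration over $I$ yields
$e^{\frac1{2s}}\le\lambda^{-1+o(1)}$. This is the case $\sigma=0$, and
the others follow by interpolation.
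\end{proof}

We shall pair $v$ with a growing wave, and then apply the following
observation.

\begin{lemma}\label{l:ode}
Let $\Re\gamma>0$. If $|\phi|\le\lambda^{-s+o(1)}$ and
$|\phi'-\gamma\lambda\phi|\lesssim\delta\lambda^{1-s}$ on $I$, then
\[
|\phi(0)|\lesssim(\delta+\lambda^{-\frac12\Re\gamma})\lambda^{-s}.
\]
\end{lemma}

\begin{proof}
Integrate $(e^{-\gamma\lambda t}\phi)'$ over $I$.
\end{proof}

\section{Growing waves on branching rays}\label{sec:lin}

In this section $d\ge3$ and $\epsilon_3=1$. We construct approximate
eigenfunctions for the adjoint of the flow
\[
i\p_tv+(L+V\p_2^2)v=\p_2(bv+\tilde b\bar v),
\]
with real coefficients depending on $x_1$ and $x_3$ only.

The waves lie on two beams, one in each half space $\pm x_3>0$. As
$x_1$ increases, the beams meet at $x_3=0$, separate, meet again, and
separate for good. At each meeting their amplitudes are multiplied by
\[
\Sigma=\frac1{\sqrt2}\begin{pmatrix}-i&1\\1&-i\end{pmatrix}.
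\]
The components of $\ba\in\CC^2$ are denoted by $a^+$ and $a^-$. The
matrix $\Sigma$ comes from the parabolic barrier.

\begin{lemma}\label{l:weber}
For $\ba\in\CC^2$ there is a solution $W_\ba$ of $W''+y^2W=0$, linear
in $\ba$, such that for $\pm y\ge1$
\[
W_\ba(y)=|y|^{-\frac12}\Big(a^\pm e^{-iy^2/2}
+(\Sigma\ba)^\pm e^{iy^2/2}\Big)+\mathcal R(y),
\]
where $|\mathcal R|\lesssim|\ba||y|^{-5/2}$ and
$|\mathcal R'|\lesssim|\ba||y|^{-3/2}$.
\end{lemma}

\begin{proof}
For $y>0$, an even and an odd solution are given by
$\sqrt y\,J_{-1/4}(y^2/2)$ and $\sqrt y\,J_{1/4}(y^2/2)$. As
$t\to\infty$ we have \cite[\S7.21]{Wat}
\[
J_\nu(t)=\Big(\frac2{\pi t}\Big)^{\frac12}
\cos\Big(t-\frac{\nu\pi}2-\frac\pi4\Big)+O(t^{-\frac32}),
\]
and the derivative of the remainder is also $O(t^{-3/2})$. The ratio of
the coefficient of $e^{iy^2/2}$ to that of $e^{-iy^2/2}$ is therefore
$e^{-i\pi/4}$ for the even solution and $e^{-3i\pi/4}$ for the odd one.
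These are the eigenvalues of $\Sigma$ on $(1,1)$ and $(1,-1)$.
\end{proof}

\subsection{The amplitudes}
We first choose the mirrors and the amplifier. Let $\beta_0$ and
$\tilde\beta$ be smooth nonnegative functions on $\R$, which are
positive exactly on $(-\infty,-1)$ and on $(2,\infty)$, respectively.
Set $\beta=\kappa_0\beta_0$, with $\kappa_0\in\R$ to be chosen. Fix
even real functions $q_\pm\in C_c^\infty((-7,7))$ such that
\begin{itemize}
\item $q_+=q_-=1$ near $\{1\le|x_1|\le4\}$, and $0\le q_-\le1$;
\item $\{q_+<-1\}$ is a nonempty subset of $(-1,1)$;
\item $\{q_+>2\}$ is a nonempty subset of $\{5<|x_1|<6\}$.
\end{itemize}
Put $b_\pm=\beta(q_\pm)$ and $\tilde b_\pm=\tilde\beta(q_\pm)$. Then
$b_-=\tilde b_-=0$, the amplifier $b_+$ is supported in $[-1,1]$, and
the mirrors $\tilde b_+$ are supported in $5\le|x_1|\le6$. Consider the
system in $x_1$
\begin{equation}\label{amp}
(a^\pm)'=(1-b_\pm)a^\pm+\tilde b_\pm c^\pm,\qquad
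(c^\pm)'=-(1+b_\pm)c^\pm+\tilde b_\pm a^\pm.
\end{equation}

\begin{lemma}\label{l:amp}
For a suitable $\kappa_0$ there are three nonzero solutions
$(\ba_j,\bc_j)$, $j=0,1,2$, of \eqref{amp} such that
\begin{equation}\label{match}
\begin{aligned}
(\ba_1,\bc_1)&=(\Sigma\ba_0,\Sigma\bc_0)&&\text{on }[-4,-1],\\
(\ba_2,\bc_2)&=(\Sigma\ba_1,\Sigma\bc_1)&&\text{on }[1,4],
\end{aligned}
\end{equation}
and such that $\bc_0=0$ for $x_1\le-6$ and $\ba_2=0$ for $x_1\ge6$.
\end{lemma}

In particular, $(\ba_0,\bc_0)$ decays exponentially at $-\infty$, and
$(\ba_2,\bc_2)$ does so at $+\infty$.

\begin{proof}
Take the solution $(a^+,c^+)$ which equals $(e^{x_1},0)$ for
$x_1\le-6$. Since $\tilde b_+\ge0$ does not vanish identically on
$[-6,-5]$, both components are positive at $x_1=-4$. Let
$\rho=c^+(-4)/a^+(-4)>0$, which is independent of $\kappa_0$. On
$|x_1|\ge4$ the system is invariant under
$(a,c)(x_1)\mapsto(-c,a)(-x_1)$. With $\Pi=\diag(1,0)$, the two
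vanishing conditions therefore read
\begin{equation}\label{bc}
\bc_0(-4)=\rho\,\Pi\,\ba_0(-4),\qquad \ba_2(4)=-\rho\,\Pi\,\bc_2(4).
\end{equation}

On $[-4,4]$ we have $\tilde b_\pm=0$. So \eqref{match} defines the
second and third solutions from the first, and it gives
\[
\ba_2(4)=e^{8}M\ba_0(-4),\qquad \bc_2(4)=e^{-8}M\bc_0(-4),
\]
where $M=\Sigma\diag(G,1)\Sigma$ and $G=\exp(-\int b_+)$. We compute
\[
M_{++}=\frac{1-G}2,\qquad (M^{-1})_{++}=\frac{1-G^{-1}}2.
\]
Choose
\[
\bc_0(-4)=\rho\binom10,\qquad
\ba_0(-4)=-\rho^2e^{-16}M_{++}\,M^{-1}\binom10.
\]
The second condition in \eqref{bc} holds by construction. The first
one holds if $a_0^+(-4)=1$, that is, if
\[
\rho^2e^{-16}\,\frac{(G-1)^2}{4G}=1.
\]
This equation has a root $G>1$, and $G$ takes every positive value as
$\kappa_0$ ranges over $\R$.
\end{proof}

From now on $\kappa_0$ is fixed. We set $b=b_\pm(x_1)$ and
$\tilde b=\tilde b_\pm(x_1)$ for $\pm x_3>0$.

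\subsection{The metrics}
The barrier consists of nested parabolas of increasing curvature, one
for each frequency $\lambda_n$. Let
\[
N_n=2^{n^2},\quad \ell_n=e^{-N_n},\quad \omega_n=N_{n+1}^2,\quad
\lambda_n=\ell_n^{-n},\quad
\delta_n=\Big(\frac{\log\lambda_n}{\omega_n}\Big)^{\frac12}.
\]
Then $\omega_n=O(\ell_n^{-\kappa})$ for every $\kappa>0$, and
\begin{equation}\label{scales}
\ell_n^{-1}+\omega_n+\delta_n^{-1}+\lambda_{n-1}\le\lambda_n^{o(1)},
\qquad \ell_{n+1}=O(\lambda_n^{-\infty}),\qquad
\sum_n\delta_n^{\frac12}<\infty.
\end{equation}
Define even functions $\Phi_n$ by $\Phi_n(0)=0$ and
\[
\Phi_n'(y)=y\Big(\omega_0+\sum_{j=1}^n(\omega_j-\omega_{j-1})
\chi(y/\ell_j)\Big).
\]
Thus $\Phi_n=\frac12\omega_ny^2$ for $|y|\le\ell_n$. Also
$|\Phi_n'|\ge\omega_0|y|$ everywhere, and $|\Phi_n'|\ge\omega_j|y|$ for
$|y|\le\ell_j$ and $j\le n$. Finally, $\Phi_n'-\omega_0y$ is bounded
uniformly in $n$.

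Fix an even function $h\in C^\infty(\R)$ with $|h|\le1$. We require
that $h=1$ near $[-1,1]$, that $h=-1$ near $\{|x_1|\ge4\}$, and that
$h'=-\sgn x_1$ wherever $|h|\le\frac12$. Set
\begin{equation}\label{Vn}
V_n=-(\sgn h)\,h''(x_1)\,\Phi_n(x_3)-\tfrac12h'(x_1)^2\,\Phi_n'(x_3)^2,
\qquad P_n=L+V_n\p_2^2.
\end{equation}
The function $V_n$ is smooth and is supported in $1<|x_1|<4$.

Our main linear result is the following.

\begin{prop}\label{p:waves}
Let $s>0$. For all large $n$, with $\lambda=\lambda_n$, there are
smooth functions $Y=Y_n$ and $Z=Z_n$ with these properties. The
constants are independent of $n$.

(i) For a fixed $R$, they are supported in the set $\Gamma_n$ where
\[
|x_3|\le e^5,\qquad |(x_2,x')|\le R(|x_3|+\ell_n),\qquad
|x_3|>\tfrac18\ \text{ if }\ |h(x_1)|\ge\tfrac12.
\]

(ii) $\|(Y,Z)\|_{L^2}\lesssim1$, $\|\p_2(Y,Z)\|_{L^2}\lesssim\lambda$,
and $\|\p_2(Y,Z)\|_{L^\infty}\le\lambda^{\frac54+o(1)}$.

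(iii) The errors
\begin{align*}
R_Y&=-iP_nY+bD_2Y-\tilde bD_2Z-\lambda Y,\\
R_Z&=iP_nZ-bD_2Z+\tilde bD_2Y-\lambda Z
\end{align*}
satisfy $\|(R_Y,R_Z)\|_{H^{-s}}\lesssim\delta_n\lambda^{1-s}$.

(iv) On the slab $-9\le x_1\le-8$ we have $Z=0$ and
$Y=e^{i\lambda x_2}Y^\flat$, where
$\|\p^\alpha Y^\flat\|_{L^2}\lesssim_\alpha\ell_n^{-|\alpha|}$ and
$\|Y^\flat(x_1,\cdot)\|_{L^2}\gtrsim1$.
\end{prop}

\begin{proof}
We drop the index $n$ and put $\mu=\lambda^{-1/4}\ll\ell$. Let
\[
\vartheta(y)=1-\chi\Big(\frac y{2\mu}\Big),\qquad
\tau(y)=\int_0^{|y|}\frac{\vartheta}{\Phi'}.
\]
Thus $\tau$ is the travel time from the barrier, with the innermost
region omitted. For $1\le j<n$, the interval $[\ell_{j+1},\ell_j]$
contributes at most $N_{j+1}/\omega_j=N_{j+1}^{-1}$ to this integral.
The interval $[0,\ell_n]$ contributes at most
$\delta_n^2\le N_{n+1}^{-1}$. Hence $\tau\le\frac18$ for
$|y|\le\ell_1=e^{-2}$. For $|y|\ge1$ we have $\Phi'=4y$, so that
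$\tau\ge\frac14\log|y|$. Consequently
\begin{equation}\label{tau}
\tau(y)\ge\tfrac14\ \Rightarrow\ |y|>\tfrac18,\qquad
\tau(y)\le\tfrac54\ \Rightarrow\ |y|\le e^5.
\end{equation}
Below, $\Phi$, $\vartheta$, and $\tau$ are functions of $x_3$, and $h$
is a function of $x_1$.

\medskip
{\bf Step 1. Away from the barrier.}
For $j=0,1,2$ let $\nu_j=(-1)^{j+1}$, $S_j=\nu_jh'\Phi$, and
\[
\alpha_j=\ell^{-\frac{d-2}2}\,\chi\big(8(\nu_j\tau-h)\big)\,
\chi\Big(\frac{x_2+\vartheta S_j}\ell\Big)\,\chi\Big(\frac{x'}\ell\Big).
\]
When $\nu_j=-1$, the first cutoff vanishes for $|x_1|\le1$. We keep
only the part $x_1<0$ of $\alpha_0$ and the part $x_1>0$ of $\alpha_2$.
The function $\alpha_1$ is supported in $|x_1|<4$. For $\pm x_3>0$
define
\[
Y^{o}=|\Phi'|^{-\frac12}\sum_{j=0}^2
e^{i\lambda(x_2+S_j)}a_j^\pm(x_1)\,\alpha_j,
\]
and define $Z^{o}$ in the same way with $c_j^\pm$.

On the support of $\alpha_j$ we have $|\nu_j\tau-h|<\frac14$. So
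$\tau\le\frac54$ there, and if $|h|\ge\frac12$ then $\nu_j=\sgn h$ and
$\tau\ge\frac14$. By \eqref{tau} and the bound $\Phi\lesssim|x_3|$, the
support lies in $\Gamma_n$. Since $h''=0$ where $|h|\le\frac12$, we also
obtain from \eqref{Vn} the eikonal equation
\begin{equation}\label{eik}
\p_1S_j+\tfrac12(\p_3S_j)^2+V=0
\end{equation}
on this support. Let
\[
X_j=\p_1+(\p_3S_j)\p_3+(\p_1S_j+2V)\p_2.
\]
As $(X_j+\frac12\p_3^2S_j)|\Phi'|^{-1/2}=0$, for $k=a_j^\pm\alpha_j$ or
$k=c_j^\pm\alpha_j$ we have
\begin{equation}\label{wkb}
P\big(e^{i\lambda(x_2+S_j)}|\Phi'|^{-\frac12}k\big)
=e^{i\lambda(x_2+S_j)}\Big(i\lambda|\Phi'|^{-\frac12}X_jk
+P\big(|\Phi'|^{-\frac12}k\big)\Big).
\end{equation}
Moreover,
\[
X_j(\nu_j\tau-h)=(\vartheta-1)h',\qquad X_j(x_2+S_j)=0,
\]
the latter by \eqref{eik}. Thus $X_j\alpha_j=0$ for $|x_3|\ge4\mu$. For
$|x_3|\le4\mu$ we have $X_j(x_2+\vartheta S_j)=O(\omega^2\mu^2)$, which
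is $o(\ell)$. Hence $|X_j\alpha_j|\lesssim\ell^{-\frac{d-2}2}$ there.

The integral of $|\Phi'|^{-1}$ over $4\mu\le|x_3|\le e^5$ is $O(1)$,
and over $\mu\le|x_3|\le4\mu$ it is $O(\omega^{-1})$. Together with the
decay of the amplitudes, this shows that $Y^o$ and $Z^o$ are $O(1)$ in
$L^2(|x_3|\ge\mu)$. In this region each derivative of
$|\Phi'|^{-1/2}k$ costs at most $\lambda^{o(1)}\mu^{-1}$. The last term
in \eqref{wkb} therefore has $L^2$ norm at most
$\lambda^{\frac12+o(1)}$. Also, $D_2$ acts on $Y^o$ and $Z^o$ as
multiplication by $\lambda$, up to $O(\ell^{-1})$ in $L^2$.

Now insert $(Y^o,Z^o)$ into the expressions in (iii). The terms of
order $\lambda$ which do not contain $X_j\alpha_j$ are multiples of
\[
(a_j^\pm)'+b_\pm a_j^\pm-\tilde b_\pm c_j^\pm-a_j^\pm,\qquad
-(c_j^\pm)'-b_\pm c_j^\pm+\tilde b_\pm a_j^\pm-c_j^\pm.
\]
These vanish by \eqref{amp}. The errors in $L^2(|x_3|\ge\mu)$ are thus
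\[
O\big(\lambda\omega^{-\frac12}+\lambda^{\frac12+o(1)}\big)=O(\lambda\delta).
\]

\medskip
{\bf Step 2. At the barrier.}
For $|x_3|\le2\mu$ we have $\tau=\vartheta=0$. Near each of the two
zeros of $h$, exactly two of the $\alpha_j$ are present, and both equal
\[
\alpha=\ell^{-\frac{d-2}2}\chi(8h)\,\chi(x_2/\ell)\,\chi(x'/\ell).
\]
On the support of $\alpha$, in this region, $b=\tilde b=0$ and
$V=-\frac12\omega^2x_3^2$. For $x_1<0$ we have $S_0=-\Phi$ and
$S_1=\Phi$ there, while for $x_1>0$ we have $S_1=-\Phi$ and $S_2=\Phi$.
Write $\ba=\ba_0$ for $x_1<0$ and $\ba=\ba_1$ for $x_1>0$. By
\eqref{match},
\[
Y^o=\alpha\,e^{i\lambda x_2}|\omega x_3|^{-\frac12}
\Big(a^\pm e^{-i\lambda\omega x_3^2/2}
+(\Sigma\ba)^\pm e^{i\lambda\omega x_3^2/2}\Big).
\]
By Lemma~\ref{l:weber}, this is the leading term of
\[
Y^{b}=\alpha\,e^{i\lambda x_2}(\lambda/\omega)^{\frac14}\,
W_{\ba(x_1)}\big(\sqrt{\lambda\omega}\,x_3\big).
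\]
Define $Z^b$ in the same way from $\bc_0$ and $\bc_1$.

Since $|W_\ba(y)|\lesssim|\ba|(1+|y|)^{-1/2}$, we have
\[
\|Y^b\|_{L^2(|x_3|\le2\mu)}^2\lesssim\omega^{-1}\log\lambda=\delta^2.
\]
The operator $e^{-i\lambda x_2}Pe^{i\lambda x_2}$ equals
\[
\big(\tfrac12\p_3^2-\lambda^2V\big)+i\lambda(\p_1+2V\p_2)
+\big(P-\tfrac12\p_3^2\big).
\]
The first bracket annihilates $W_\ba(\sqrt{\lambda\omega}\,x_3)$. The
other two contain no $x_3$ derivatives. They cost $O(\lambda)$, because
$|V|\ell^{-1}\lesssim1$ and $\ell^{-2}\lesssim\lambda$. The same applies
to $Z^b$. Thus every term in (iii), evaluated on $(Y^b,Z^b)$, is
$O(\lambda\delta)$ in $L^2(|x_3|\le2\mu)$.

\medskip
{\bf Step 3. Gluing.} Set
\[
(Y,Z)=\chi(x_3/\mu)(Y^b,Z^b)+\big(1-\chi(x_3/\mu)\big)(Y^o,Z^o).
\]
The only new error is the commutator of $\frac12\p_3^2$ with the
cutoff, applied to $Y^b-Y^o$ and $Z^b-Z^o$. On $\mu\le|x_3|\le2\mu$,
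Lemma~\ref{l:weber} gives
\[
|Y^b-Y^o|+\mu|\p_3(Y^b-Y^o)|\lesssim\alpha\,(\omega\mu)^{-\frac12},
\]
and similarly for $Z$. So the commutator is
$O(\mu^{-2})=O(\lambda^{1/2})$ in $L^2$. We conclude that
\begin{equation}\label{RL2}
\|(R_Y,R_Z)\|_{L^2}\lesssim\lambda\delta.
\end{equation}

Apart from the factor $e^{i\lambda x_2}$, the variable $x_2$ enters
only through cutoffs of width $\ell$. The same estimates therefore give
\[
\big\|\p_2^k\big(e^{-i\lambda x_2}(R_Y,R_Z)\big)\big\|_{L^2}
\lesssim_k\lambda\ell^{-k}.
\]
So the part of $(R_Y,R_Z)$ at frequencies $|\xi_2|\le\lambda/2$ is
$O(\lambda^{-\infty})$ in $L^2$. Using \eqref{RL2} for the other part,
we obtain (iii).

Property (i) and the $L^2$ bounds in (ii) have been shown above. The
$L^\infty$ bound holds because $|Y|+|Z|\le\lambda^{\frac14+o(1)}$. On
the slab in (iv) only $j=0$ is present, with $S_0=0$, $\bc_0=0$, and
$\ba_0\neq0$. There $|x_3|>\frac18$, where $\Phi'$ and $\tau'$ do not
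depend on $n$, and $dx_3/|\Phi'|=|d\tau|$. This gives (iv).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The equation}
Let $\eta\in C^\infty(\R)$ be real, with $\eta(q)=0$ for $q\le\frac14$
and $\eta(q)=1$ for $q\ge\frac12$. For real $p$ and $q$ define
\[
\V(p+iq)=\eta(q)\,p,\qquad
\F(p+iq)=p\,(\beta+\tilde\beta)(q)+i\int_0^q(\beta-\tilde\beta).
\]
Both functions vanish on the disc of radius $\frac14$. If $p=0$ or
$q=1$, the real differential of $\F$ is
\begin{equation}\label{dF}
\F'(p+iq)v=\beta(q)v+\tilde\beta(q)\bar v.
\end{equation}
For part (a) we use the equation
\begin{equation}\label{eqa}
i\p_tu+Lu+\V(\p_2u)\,\p_2^2u=\F(\p_2u),
\end{equation}
and for part (b) the equation
\begin{equation}\label{eqb}
i\p_tw+Lw+\p_2\big(\V(w)\p_2w\big)=\p_2\F(w).
\end{equation}
These are cubic, and their metrics have the same determinant as $g_0$.

Fix $\frac d2<s<\frac{d+3}2$. If $u\in L^\infty H^{s+1}$ solves
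\eqref{eqa}, then $w=\p_2u\in L^\infty H^s$ solves \eqref{eqb}, with
the same metric. Hence both parts follow if we find a compactly
supported $u_0\in H^{s+1}$ such that $w_0=\p_2u_0$ is nontrapping and
has no $L^\infty H^s$ solution for \eqref{eqb}.

\subsection{The initial datum}
Let $\chi_0\in C_c^\infty(\R^{d-1})$ be real, with $\chi_0(x_\perp)=1$
near every $\Gamma_n$. Let $q(x_1,x_3)$ be a smooth convex combination
of $q_+(x_1)$ and $q_-(x_1)$ which equals $q_\pm$ for
$\pm x_3\ge\frac1{16}$. We localize each layer of $V_n$ to its own
scale in all of the variables $x_\perp$, by setting
\begin{multline*}
p_n=-(\sgn h)\,h''\,\big(1-\chi(32x_3)\big)\Phi_n\\
-\frac12(h')^2\Big((\Phi_0')^2+\sum_{j=1}^n
\chi\Big(\frac{(x_2,x')}{4R\ell_j}\Big)
\big((\Phi_j')^2-(\Phi_{j-1}')^2\big)\Big)
\end{multline*}
and
\[
u^{(n)}=x_2\,\chi_0(x_\perp)\,(p_n+iq).
\]
The $j$th term of the sum is supported in $|x_3|<2\ell_j$. At such
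points of $\Gamma_n$ we have $|(x_2,x')|\le3R\ell_j$, so its cutoff
equals one. Also $|x_3|>\frac18$ at the points of $\Gamma_n$ where
$|h|\ge\frac12$, while $h''=0$ and $q=1$ near the others. Hence
\begin{equation}\label{near}
\p_2u^{(n)}=V_n(x_1,x_3)+iq_\pm(x_1)
\quad\text{near $\Gamma_n$, for }\pm x_3\ge0.
\end{equation}

For large $n$, the difference $u^{(n)}-u^{(n-1)}$ has two parts. One is
a fixed $C_c^\infty$ function times a constant of size
$O(\omega_n\ell_n^2)$. The other is supported in
$|x_\perp|\lesssim\ell_n$, and its derivatives of order $k$ are
$O(\omega_n^2\ell_n^{3-k})$. Therefore, for $\sigma\ge0$,
\begin{equation}\label{incr}
\|u^{(n)}-u^{(n-1)}\|_{H^\sigma}\lesssim
\omega_n^2\,\ell_n^{\frac{d+5}2-\sigma}+\omega_n\ell_n^2.
\end{equation}
So $u^{(n)}$ converges to a limit $u^{(\infty)}$ in $H^\sigma$ for all
$\sigma<\frac{d+5}2$. The pointwise bounds also give convergence in
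$C^{2,\alpha}$ for all $\alpha<1$. The limit is compactly supported in
$|x_1|<7$.

We now add a seed for each growing wave. Fix a nonzero function
$0\le\zeta\in C_c^\infty((-9,-8))$, and let
\[
k_n=-i\,\delta_n^{\frac12}\lambda_n^{-s-1}\zeta(x_1)\,Y_n,\qquad
u_0=u^{(\infty)}+\sum_{n\ge n_0}k_n.
\]
By Proposition~\ref{p:waves}(iv), for $\sigma\ge0$,
\begin{equation}\label{kn}
\|k_n\|_{H^\sigma}\lesssim\delta_n^{\frac12}\lambda_n^{\sigma-s-1}.
\end{equation}
Thus $u_0\in H^{s+1}$ by \eqref{scales}, and $u_0$ is compactly
supported. As $s>\frac d2$, we can fix $n_0$ so large that
$\sum_{n\ge n_0}\|\p_2k_n\|_{L^\infty}\le\frac18$. Then
\[
\V(w_0)=\V(\p_2u^{(\infty)})\in C_c^{1,\alpha}
\quad\text{for all }\alpha<1,
\]
and $w_0$ is nontrapping by Lemma~\ref{l:nontrap}.

\subsection{Nonexistence}
Suppose that $w\in L^\infty([0,T];H^s)$ solves \eqref{eqb} with datum
$w_0$. Implicit constants may now depend on $w$, but not on $n$. Take
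$n$ large, write $\lambda=\lambda_n$, and let
\[
f=\p_2\Big(u^{(n)}+\sum_{n_0\le j<n}k_j\Big).
\]
By \eqref{scales}, \eqref{incr}, and \eqref{kn}, the function $f$
satisfies \eqref{tame}. The same bounds and
Proposition~\ref{p:waves}(iv) give
\begin{equation}\label{v0}
w_0-f=\p_2k_n+O(\lambda^{-\infty})
=\delta_n^{\frac12}\lambda^{-s}\big(\zeta Y+o(1)\big)
\quad\text{in }L^2.
\end{equation}
Let $U$ be the Taylor polynomial of Section~\ref{sec:nl}. By
Proposition~\ref{p:compare}, $v=w-U$ satisfies \eqref{vbd} on $I$.

We claim that near $\Gamma_n$
\begin{equation}\label{ids}
\begin{gathered}
\V(f)=V_n,\qquad \F'(f)v=bv+\tilde b\bar v,\\
(\V'(f)v)\,\p_2f=0,\qquad \V'(f)f_1=0.
\end{gathered}
\end{equation}
For $x_1\le-7$ we have $|f|\le\frac18$, and every term vanishes.
Elsewhere $f$ is given by \eqref{near}. The first two identities then
follow from \eqref{dF}, because $q_\pm=1$ near the support of $V_n$.
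The third holds because $\p_2f=0$. For the last one, the equation gives
\[
f_1=iLf=\tfrac i2\,\p_3^2V_n,
\]
since $L$ annihilates functions of $x_1$ alone. Thus $f_1$ is purely
imaginary and is supported where $q_\pm=1$. At such points $\V$ is
locally independent of the imaginary part of its argument. This proves
the claim.

By \eqref{taylor} and the last identity in \eqref{ids}, on
$I\times\Gamma_n$ we have
\begin{equation}\label{frozen}
|\V(U)-\V(f)|\le\lambda^{-2+o(1)}.
\end{equation}
Up to $O(\lambda^{-s})$ in $L^2$, the equation for $v$ is
\[
\p_tv=iLv+i\p_2\big(\V(f)\p_2v\big)-i\p_2\big(\F'(f)v\big)+i\p_2\E,
\]
where
\begin{multline*}
\E=\big(\V(w)-\V(f)\big)\p_2v+\big(\V(w)-\V(U)\big)\p_2U\\
-\big(\F(w)-\F(U)-\F'(f)v\big).
\end{multline*}
We use \eqref{frozen} for the first term of $\E$, and Taylor's formula
with \eqref{taylor} and \eqref{ids} for the other two. On
$I\times\Gamma_n$ this yields
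\[
|\E|\le\lambda^{o(1)}\big(|v|^2+|v||\p_2v|+\lambda^{-1}|v|
+\lambda^{-2}|\p_2v|\big).
\]
By \eqref{vbd} and Proposition~\ref{p:waves}(ii), and since
$s>\frac32$,
\begin{equation}\label{Ebd}
\int|\E|\,|\p_2(Y,Z)|\,dx\le
\lambda^{o(1)}\big(\lambda^{1-2s+\frac54}+\lambda^{-s}\big)
\le\lambda^{\frac34-s+o(1)}.
\end{equation}

Now let
\[
\phi(t)=\la v,Y\ra+\la\bar v,Z\ra.
\]
We insert the equations for $v$ and $\bar v$ and integrate by parts.
By \eqref{ids} and \eqref{Ebd},
\[
\phi'=\lambda\phi+\la v,R_Y\ra+\la\bar v,R_Z\ra
+O\big(\lambda^{\frac34-s+o(1)}\big).
\]
The $H^s$ bound for $v$ and Proposition~\ref{p:waves}(iii) therefore
give
\[
|\phi'-\lambda\phi|\lesssim\delta_n\lambda^{1-s}.
\]
Also $|\phi|\le\lambda^{-s+o(1)}$ by \eqref{vbd}. Lemma~\ref{l:ode}
with $\gamma=1$, together with \eqref{scales}, shows that
$|\phi(0)|\lesssim\delta_n\lambda^{-s}$. On the other hand, by
\eqref{v0} and Proposition~\ref{p:waves}(iv),
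\[
|\phi(0)|=\delta_n^{\frac12}\lambda^{-s}
\Big(\int\zeta|Y|^2\,dx+o(1)\Big)\gtrsim\delta_n^{\frac12}\lambda^{-s}.
\]
Since $\delta_n\to0$, this is a contradiction. The theorem follows.
\qed

\section{Proof of Theorem \ref{thm:systems}}\label{sec:sys}

We write $\Theta=\diag(I,-I)$, with two blocks of equal size.

\subsection{Unstable data}
We have $\K=-\Theta\p_r+Q(r)$, where $Q$ is continuous and vanishes at
infinity. So $\K$ is a relatively compact perturbation of a
skew-adjoint operator. Its spectrum in $\{\Re\gamma>0\}$ consists of
isolated eigenvalues of finite multiplicity. These persist under small
bounded perturbations \cite[Chapter IV]{Kato}. Since $Q\in L^\infty$
depends continuously on $u_0\in H^s$, instability is an open condition.

Let $E_k$ be the set of data which have a solution on $[0,1/k]$ with
$\|u\|_{L^\infty H^s}\le k$. A sequence of such solutions is bounded in
$W^{1,\infty}([0,1/k];H^{s-2})$. It therefore has a subsequence which
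converges in $C([0,1/k];H^\sigma_{loc})$ for all $\sigma<s$. It follows
that $E_k$ is closed. To prove (a), it suffices to show that no
unstable datum is an interior point of $E_k$.

If one is, then some unstable $f\in C_c^\infty$ is interior as well.
Choose coordinates so that $x_0=0$ and $\xi=dx_2$; the null line is
then the $x_1$ axis. Let $\gamma$ be an eigenvalue of $\K$ with
$\Re\gamma>0$, and let $(a,c)$ be a normalized eigenfunction of
$\K^*=\Theta\p_r+Q^*$ for $\bar\gamma$. It is smooth and decays
exponentially, along with its derivatives. Set
\[
(Y,Z)=(a,c)(x_1)\,e^{i\lambda x_2}\,
\lambda^{\frac{d-1}8}\chi(\lambda^{\frac14}x_\perp).
\]
For a small fixed $\varepsilon>0$ and all large $\lambda$, the datum
$f+\varepsilon\lambda^{-s}(Y+\bar Z)$ belongs to $E_k$. Let $u$ be a
corresponding solution, and let $v=u-U$ be as in
Proposition~\ref{p:compare}. Then $\bv=(v,\bar v)$ solves
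\[
\p_t\bv=i\Theta L\bv+Q^j(x)D_j\bv+\E.
\]
Here the matrices $Q^j$ are smooth and independent of $\lambda$, and
$Q^2=Q$ on the $x_1$ axis. By \eqref{taylor} and \eqref{vbd}, for some
$\kappa>0$,
\[
\|\E\|_{L^2}\lesssim\lambda^{-s}+\|v\|_{L^2}
+\big(\|v\|_{W^{1,\infty}}+\lambda^{-1+o(1)}\big)\|v\|_{H^1}
\lesssim\lambda^{1-s-\kappa}.
\]
Since $|x_\perp|\lesssim\lambda^{-1/4}$ on the support of $(Y,Z)$, we
have
\[
(i\Theta L+Q^jD_j)^*(Y,Z)=\lambda\bar\gamma\,(Y,Z)+O(\lambda^{\frac34})
\quad\text{in }L^2.
\]
After decreasing $\kappa$, the function $\phi=\la\bv,(Y,Z)\ra$
satisfies $|\phi'-\gamma\lambda\phi|\lesssim\lambda^{1-s-\kappa}$.
Lemma~\ref{l:ode} gives $\phi(0)=o(\lambda^{-s})$. But
\[
\phi(0)=\varepsilon\lambda^{-s}\big(\|\chi\|_{L^2}^2+o(1)\big),
\]
because the cross terms oscillate in $x_2$. This contradiction proves
(a).

\subsection{Smooth data}
Choose $u_1(0)\in C_c^\infty$ which depends only on $x_1$ for
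$|x_\perp|\le2$. Let $B_0(x_1)=|u_1(0,x_1,0)|^2$, and assume that
$\int B_0>\frac\pi2$. Then for some $\gamma>0$ the system
\begin{equation}\label{prufer}
a'=\gamma a-B_0c,\qquad c'=-\gamma c+B_0a
\end{equation}
has a nonzero real solution which decays exponentially at both ends.

To see this, take the solution which equals $(e^{\gamma x_1},0)$ to the
left of the support of $B_0$. Its polar angle satisfies
$\theta'=B_0-\gamma\sin2\theta$. At the right end of the support,
$\theta>\frac\pi2$ if $\gamma=0$, while $\theta<\frac\pi4$ if
$\gamma>\sup B_0$. For some intermediate $\gamma$ we have
$\theta=\frac\pi2$ there, and this is the desired solution.

The system \eqref{prufer} is the eigenvalue equation for $\K^*$ on the
components corresponding to $(u_2,\bar u_3)$. So all data with this
first component are unstable.

For any solution of \eqref{three} in $L^\infty L^2$, the component
$u_1=e^{itL}u_1(0)$ is smooth. With $B=|u_1|^2$, the pair
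$\bv=(u_2,\bar u_3)$ solves
\[
\p_t\bv=i\Theta L\bv+B\begin{pmatrix}0&1\\1&0\end{pmatrix}D_2\bv.
\]
Since $L^ju_1(0)=0$ for $|x_\perp|<2$ and all $j\ge1$, Taylor's formula
gives
\begin{equation}\label{flat}
\|B(t)-B_0\|_{C^1(|x_\perp|\le1)}\lesssim_kt^k\quad\text{for all }k.
\end{equation}
For large integers $\lambda$, define
\[
\Psi=\int e^{-\gamma t\xi_2+ix\cdot\xi}\,
\chi\big(\lambda^{-\frac14}(\xi_2-\lambda,\xi_3,\dots,\xi_d)\big)\,d\xi_\perp,
\qquad \xi_1=-\frac1{2\xi_2}\sum_{j\ge3}\epsilon_j\xi_j^2.
\]
Then $L\Psi=0$ and $\p_t\Psi=-\gamma D_2\Psi$. Hence
$-iL(a\Psi)=a'D_2\Psi$, and likewise for $c$. By \eqref{prufer}, the
function $\phi_\lambda=\la\bv,(a,c)\Psi\ra$ satisfies the identity
\[
\phi_\lambda'=\big\la\bv,D_2\big((B-B_0)(c,a)\Psi\big)\big\ra.
\]

Let $0\le t\le\lambda^{-1/2}$. In the region $|x_\perp|\ge1$, the
function $(c,a)\Psi$ is $O(\lambda^{-\infty})$ in $H^1$. For
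$|x_1|\ge\lambda^{1/4}$ this is due to the decay of $(a,c)$. For
$|x_1|\le\lambda^{1/4}$ it follows by integration by parts in
$\xi_\perp$, as each derivative of
$e^{-\gamma t\xi_2+ix_1\xi_1}\chi$ gains a factor $\lambda^{-1/4}$.In the region $|x_\perp|\le1$ we use \eqref{flat}. Finally, at
$t=\lambda^{-1/2}$ the function $(a,c)\Psi$ is $O(\lambda^{-\infty})$
in $L^2$. Thus there is a positive sequence
$\varepsilon_\lambda=O(\lambda^{-\infty})$, depending only on $u_1(0)$,
such that any solution on $[0,T]$ satisfies
\begin{equation}\label{necessary}
|\phi_\lambda(0)|\le\varepsilon_\lambda\|\bv\|_{L^\infty L^2}
\qquad\text{for }\lambda^{-\frac12}\le T.
\end{equation}

Choose $\psi\in C_c^\infty$ with $\int a(x_1)\psi(x_1,0)\,dx_1\ne0$,
and a closed ball $K$ containing its support. Take $u_3(0)=0$. Suppose
that a solution exists for every $u_2(0)$ in the Fr\'echet space of
smooth functions supported in $K$. By \eqref{necessary}, the linear
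functionals $\varepsilon_\lambda^{-1}\phi_\lambda(0)$ are pointwise
bounded on this space. The Banach--Steinhaus theorem then provides a
$k$ with
\[
|\phi_\lambda(0)|\lesssim\varepsilon_\lambda\|u_2(0)\|_{C^k}.
\]
Take $u_2(0)=e^{i\lambda x_2}\psi$ and let $\lambda\to\infty$. The
right side tends to zero, while by Fourier inversion
\[
\phi_\lambda(0)\to(2\pi)^{d-1}\int a(x_1)\psi(x_1,0)\,dx_1\neq0.
\]
This contradiction proves (b). \qed

\end{document}
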